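\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ab}{{\mathbf a,\mathbf b}}
\newcommand{\Bb}{\mathscr B_b}

\title{\bf Harnack Inequality for Infinite-Dimensional GEM Processes via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the dimension-free Harnack inequality of Feng and Wang for infinite-dimensional GEM processes, under their assumption and with their constants. For the underlying Wright-Fisher diffusions, the inequality follows from the first and second derivative tests at a maximum point of one explicit function of time and two space variables. No coupling, change of measure or gradient estimate is needed, and the degenerate end points are ruled out by the sign of a first derivative.
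\end{abstract}

\section{Introduction}

GEM distributions are laws of random sequences of proportions. They model allele frequencies listed by age in population genetics \cite{Ewens}, and they serve as priors in Bayesian statistics \cite{IJ}. Each of them is the image of a product of beta distributions under the stick-breaking map
\[
\Phi:[0,1]^\N\to\bar\Delta_\infty:=\Big\{\x\in[0,1]^\N:\ \sum_{i\ge1}x_i\le1\Big\},
\qquad
\Phi(\z):=\Big(z_n\prod_{i<n}(1-z_i)\Big)_{n\ge1}.
\]

Feng and Wang \cite{FW07} constructed diffusion processes that are reversible for these laws. In \cite{FW16} they proved that the processes satisfy a dimension-free Harnack inequality of the type introduced in \cite{W97}, and used it to bound the heat kernel. Their proof rests on the coupling by change of measures of \cite{ATW}. The purpose of this paper is to prove the same inequality by elementary calculus. The tool is the maximum principle with doubled space variable, which Andrews, Hauer and Slegers \cite{AHS} recently applied to Harnack inequalities of Li-Yau type.

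We first describe the processes. Let $a_i,b_i>0$ for $i\ge1$, and let $B_1,B_2,\dots$ be independent real Brownian motions. Each Wright-Fisher equation
\begin{equation}\label{SDE}
\dd x_i(t)=\{a_i-(a_i+b_i)x_i(t)\}\,\dd t+\sqrt{x_i(t)(1-x_i(t))}\,\dd B_i(t)
\end{equation}
has a unique strong solution in $[0,1]$ for every starting point in $[0,1]$; see \cite[Chapter IV]{IW}. Write $X^{\z}(t)=(x_i(t))_{i\ge1}$ for the sequence of solutions started at $\z\in[0,1]^\N$. The map $\Phi$ has the right inverse $\Psi=(\psi_n)_{n\ge1}$, where
\[
\psi_n(\x):=\frac{x_n}{1-\sum_{i<n}x_i},\qquad \x\in\bar\Delta_\infty,
\]
with the convention $\frac00=1$. The semigroup of the GEM process is
\begin{equation}\label{PT}
P_t^{\ab}f(\x):=\E f\big(\Phi(X^{\Psi(\x)}(t))\big),\qquad t\ge0,\ \x\in\bar\Delta_\infty,\ f\in\Bb(\bar\Delta_\infty),
\end{equation}
where $\Bb$ stands for the bounded measurable functions.

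To state the result, put
\begin{align*}
K_{a,b}&:=\tfrac14\Big(\sqrt{(4a-1)(4b-1)}+2(a+b)-1\Big), && a,b\ge\tfrac14,\\
\rho(x,y)&:=\int_{x\wedge y}^{x\vee y}\frac{\dd r}{\sqrt{r(1-r)}}, && x,y\in[0,1].
\end{align*}
Throughout, $K/(\e^{2Kt}-1)$ is read as $1/(2t)$ when $K=0$.

\begin{thm}[{\cite[Theorem 1.1]{FW16}}]\label{T1}
Suppose that $a_i\wedge b_i\ge\frac14$ for every $i\ge1$. For all $p>1$, $t>0$, $\x,\y\in\bar\Delta_\infty$ and nonnegative $f\in\Bb(\bar\Delta_\infty)$,
\begin{equation}\label{H}
(P_t^{\ab}f)^p(\x)\le (P_t^{\ab}f^p)(\y)\,
\exp\bigg[\frac p{p-1}\sum_{i=1}^\infty
\frac{K_{a_i,b_i}\,\rho(\psi_i(\x),\psi_i(\y))^2}{\exp[2K_{a_i,b_i}t]-1}\bigg],
\end{equation}
the right-hand side being $+\infty$ if the series diverges.
\end{thm}

\paragraph{Remark 1.1.}
(1) The difficulty lies in dimension one. There, the proof in \cite{FW16} couples two diffusions and adds a drift that forces them to meet. It then applies It\^o's formula to their distance, which must be regularized at $0$ and $1$, removes the drift by Girsanov's theorem, and bounds a moment of the resulting density.

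(2) Another route starts from the Bakry-\'Emery curvature bound for Jacobi operators (see \cite{Bakry}) and has two stages. First one differentiates the equation to obtain either the gradient estimate $|\nabla P_tf|\le\e^{-Kt}P_t|\nabla f|$ or a reverse log-Sobolev inequality. Then one integrates along a path from $x$ to $y$, varying the time or the exponent along the way; see \cite{W97,BGL}. A third approach to inequalities of this type, through time discretization and R\'enyi divergences, is developed in \cite{AC23}. The proof below has a single stage. The inequality to be proved is itself the object of the maximum principle, and the equation is never differentiated.

(3) Doubling the variables is a standard device for comparison principles \cite{CIL} and for moduli of continuity \cite{AC13}. Multiplying one of two solutions by a constant, in order to exploit a convex gradient term, is also familiar for viscous Hamilton-Jacobi equations; see \cite[\S2]{AT}. The closest work in method is \cite{AHS}, with its nonlinear extension \cite{JL}. The argument of \cite{AHS} also passes to logarithms, penalizes the distance, and treats the boundary through a Neumann condition. It compares one solution at two different times and produces a factor that depends on the dimension. Here two solutions, with initial values $f$ and (up to approximation) $f^p$, are compared at the same time, and no such factor appears. We are not aware of an earlier proof of an inequality of type \eqref{H} along these lines.

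\medskip

Section 2 treats a single Wright-Fisher diffusion, and Section 3 deduces Theorem \ref{T1} by the usual product argument. The applications of \eqref{H} given in \cite{FW16} are not revisited.

\section{Harnack inequality for the Wright-Fisher diffusion processes}

Fix $a,b\ge\frac14$ and $p>1$, and write $K=K_{a,b}$. Let $x(t)$ solve \eqref{SDE} with parameters $a,b$. Its semigroup is denoted by $P_t$, and its generator is
\[
L=\tfrac12x(1-x)\partial_x^2+\{a-(a+b)x\}\partial_x.
\]
The positive function
\[
c(t):=\frac p{p-1}\cdot\frac K{\e^{2Kt}-1},\qquad t>0,
\]
satisfies
\begin{equation}\label{ODE}
c'+2Kc+\frac{2(p-1)}p\,c^2=0,\qquad \lim_{t\downarrow0}c(t)=\infty.
\end{equation}

\begin{thm}\label{T2}
For every nonnegative $f\in C([0,1])$,
\[
(P_tf)^p(x)\le (P_tf^p)(y)\,\e^{c(t)\rho(x,y)^2},\qquad x,y\in[0,1],\ t>0.
\]
\end{thm}

\begin{proof}
(a) \emph{Polynomial data.} By the Weierstrass theorem, $f$ is a uniform limit on $[0,1]$ of polynomials $f_n>0$, and there are polynomials $g_n$ with $f_n^p\le g_n\le f_n^p+\frac1n$. It therefore suffices to prove
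\begin{equation}\label{goal}
(P_tf)^p(x)\le (P_tg)(y)\,\e^{c(t)\rho(x,y)^2}
\end{equation}
for polynomials $f,g$ such that $f>0$ and $f^p\le g$ on $[0,1]$.

Since $L$ does not raise the degree of a polynomial, $u(t,\cdot):=\e^{tL}f$ is defined by a matrix exponential. It is smooth in $(t,x)$, up to the boundary, and solves $\partial_tu=Lu$. By It\^o's formula $u(t-s,x(s))$, $s\in[0,t]$, is a martingale, so $u(t,\cdot)=P_tf$. The same holds for $v(t,\cdot):=P_tg$. Moreover, $0<u^p\le v$ by Jensen's inequality.

\medskip
(b) \emph{The angle variable.} Write $x=\sin^2\frac\theta2$ with $\theta\in[0,\pi]$. Then
\[
\frac{\dd x}{\dd\theta}=\sqrt{x(1-x)},\qquad \frac{\dd^2x}{\dd\theta^2}=\frac12-x.
\]
Hence $\rho$ becomes the Euclidean distance on $[0,\pi]$, and on $(0,\pi)$ we have
\[
L=\tfrac12\partial_\theta^2+\beta(\theta)\partial_\theta,\qquad
\beta(\theta):=\bar a\cot\tfrac\theta2-\bar b\tan\tfrac\theta2,
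\]
where $\bar a:=a-\frac14\ge0$ and $\bar b:=b-\frac14\ge0$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{drift}
-2\beta'(\theta)=\bar a+\bar b+\bar a\cot^2\tfrac\theta2+\bar b\tan^2\tfrac\theta2
\ge\bar a+\bar b+2\sqrt{\bar a\bar b}=2K.
\end{equation}
The functions
\[
U(t,\theta):=\log u\big(t,\sin^2\tfrac\theta2\big),\qquad
V(t,\theta):=\log v\big(t,\sin^2\tfrac\theta2\big)
\]
are smooth on $[0,\infty)\times[0,\pi]$ and satisfy $pU\le V$. With primes denoting derivatives in the angle, both of them solve
\begin{equation}\label{PDE}
\partial_tW=\tfrac12W''+\tfrac12(W')^2+\beta W'\ \text{ on }(0,\pi),
\qquad W'(t,0)=W'(t,\pi)=0.
\end{equation}
The boundary condition holds because $\dd x/\dd\theta$ vanishes at $0$ and $\pi$.

\medskip
(c) \emph{The maximum principle.} Fix $T,\varepsilon>0$, and define on $(0,T]\times[0,\pi]^2$
\[
H(t,\theta,\eta):=pU(t,\theta)-V(t,\eta)-c(t)(\theta-\eta)^2-\varepsilon t.
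\]
We claim that $H\le0$. This gives \eqref{goal} on letting $\varepsilon\downarrow0$, since $T$ is arbitrary.

Suppose that $\sup H>0$. Let $M$ be the maximum of $|V'|$ on $[0,T]\times[0,\pi]$. As $pU\le V$,
\[
H(t,\theta,\eta)\le M|\theta-\eta|-c(t)(\theta-\eta)^2\le\frac{M^2}{4c(t)}.
\]
The last bound tends to $0$ as $t\downarrow0$, so the supremum is attained at some point $(t,\theta,\eta)$ with $t>0$. The first bound shows that $\delta:=\theta-\eta\ne0$ there. If $\theta$ were $0$ or $\pi$, then $U'(t,\theta)=0$ would give $\partial_\theta H=-2c(t)\delta$, and moving $\theta$ towards $\eta$ would increase $H$. The same argument applies to $\eta$. Thus $\theta,\eta\in(0,\pi)$.

From now on, $U$ and its derivatives are evaluated at $(t,\theta)$, and $V$ and its derivatives at $(t,\eta)$. At the maximum point,
\[
pU'=V'=2c\delta,\qquad pU''-V''\le0,\qquad \partial_tH\ge0.
\]
The second relation is the second derivative test for $s\mapsto H(t,\theta+s,\eta+s)$ at $s=0$. Using these relations with \eqref{PDE}, then \eqref{drift}, and finally \eqref{ODE}, we find
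\begin{align*}
0\le\partial_tH
&=\tfrac12(pU''-V'')+\tfrac12\big\{p(U')^2-(V')^2\big\}+p\beta(\theta)U'-\beta(\eta)V'-c'\delta^2-\varepsilon\\
&\le-\frac{2(p-1)}p\,c^2\delta^2+2c\delta\{\beta(\theta)-\beta(\eta)\}-c'\delta^2-\varepsilon\\
&\le-\Big(\frac{2(p-1)}p\,c^2+2Kc+c'\Big)\delta^2-\varepsilon=-\varepsilon.
\end{align*}
This contradiction proves the claim.
\end{proof}

\paragraph{Remark 2.1.}
(1) The assumption $a\wedge b\ge\frac14$ enters only through \eqref{drift}. The singular drift $\beta$ is evaluated at interior points only, so it does not matter whether the diffusion reaches $0$ or $1$. The borderline case $a\wedge b=\frac14$ needs no separate treatment.

(2) The bound \eqref{drift} is the curvature bound mentioned in Remark 1.1(2). It is also computed in \cite{FW16}, in the variable $x$. Shifting $\theta$ and $\eta$ together is the analytic counterpart of driving two diffusions by one Brownian motion. The negative term $\frac12\{p(U')^2-(V')^2\}$ does the work of the added drift, Girsanov's theorem and the moment bound.

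\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $p,t,\x,\y$. Let $\mu_i$ and $\nu_i$ be the laws at time $t$ of the solutions of \eqref{SDE} started at $\psi_i(\x)$ and $\psi_i(\y)$, respectively. Let $C_i\ge0$ be the $i$th term of the exponent in \eqref{H}, including the factor $\frac p{p-1}$. We may assume that $C:=\sum_iC_i<\infty$. By independence, the laws of $X^{\Psi(\x)}(t)$ and $X^{\Psi(\y)}(t)$ are $\mu:=\bigotimes_i\mu_i$ and $\nu:=\bigotimes_i\nu_i$. In view of \eqref{PT}, the assertion is the case $h=f\circ\Phi$ of
\begin{equation}\label{prod}
\mu(h)^p\le\e^{C}\nu(h^p),\qquad 0\le h\in\Bb([0,1]^\N).
\end{equation}

Write $\mu^n=\mu_1\otimes\dots\otimes\mu_n$, and define $\nu^n$ likewise. For nonnegative $h\in C([0,1]^n)$ we have $\mu^n(h)^p\le\e^{C_1+\dots+C_n}\nu^n(h^p)$. Indeed, the case $n=1$ is Theorem \ref{T2}. For $n\ge2$, apply the induction hypothesis to the continuous function $z\mapsto\mu_n(h(z,\cdot))$, and then Theorem \ref{T2} to $h(z,\cdot)$:
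\[
\mu^n(h)^p\le\e^{C_1+\dots+C_{n-1}}\int_{[0,1]^{n-1}}\mu_n(h(z,\cdot))^p\,\nu^{n-1}(\dd z)
\le\e^{C_1+\dots+C_n}\nu^n(h^p).
\]
Thus \eqref{prod} holds when $h$ is a continuous function of finitely many coordinates.

Such functions are dense in $C([0,1]^\N)$ by the Stone-Weierstrass theorem. They are therefore dense in $L^p(\mu+\nu)$, since $\mu+\nu$ is a finite Borel measure on a compact metrizable space. Given a nonnegative $h\in\Bb([0,1]^\N)$, choose such functions $h_k$ converging to $h$ in $L^p(\mu+\nu)$. Then $|h_k|\to h$ in $L^p(\mu+\nu)$ as well. Applying \eqref{prod} to $|h_k|$ and letting $k\to\infty$ gives \eqref{prod} for $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC23} J. M. Altschuler, S. Chewi, \emph{Shifted composition I: Harnack and reverse transport inequalities,} arXiv:2311.14520.

\bibitem{AC13} B. Andrews, J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue,} Anal. PDE 6(2013), 1013--1024.

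\bibitem{AHS} B. Andrews, D. Hauer, J. Slegers, \emph{A multi-point maximum principle to prove global Harnack inequalities for Schr\"odinger operators,} arXiv:2509.07575.

\bibitem{AT} S. N. Armstrong, H. V. Tran, \emph{Viscosity solutions of general viscous Hamilton-Jacobi equations,} Math. Ann. 361(2015), 647--687.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below,} Bull. Sci. Math. 130(2006), 223--233.

\bibitem{Bakry} D. Bakry, \emph{Remarques sur les semigroupes de Jacobi,} Ast\'erisque 236(1996), 23--39.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{On Harnack inequalities and optimal transportation,} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14(2015), 705--727.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations,} Bull. Amer. Math. Soc. 27(1992), 1--67.

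\bibitem{Ewens} W. J. Ewens, \emph{Mathematical Population Genetics I,} Springer, New York, 2004.

\bibitem{FW07} S. Feng, F.-Y. Wang, \emph{A class of infinite-dimensional diffusion processes with connection to population genetics,} J. Appl. Probab. 44(2007), 938--949.

\bibitem{FW16} S. Feng, F.-Y. Wang, \emph{Harnack inequality and applications for infinite-dimensional GEM processes,} Potential Anal. 44(2016), 137--153; arXiv:1410.3936.

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes,} 2nd Ed., North-Holland, Amsterdam, 1989.

\bibitem{IJ} H. Ishwaran, L. F. James, \emph{Gibbs sampling methods for stick-breaking priors,} J. Amer. Statist. Assoc. 96(2001), 161--173.

\bibitem{JL} T. Jeffres, X. Li, \emph{Li-Yau and Harnack estimates for nonlinear parabolic equations,} arXiv:2610.09009.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds,} Probab. Theory Relat. Fields 109(1997), 417--424.

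\end{thebibliography}
\end{document}
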